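# Ordered replicas, effective fermions and higher correlations to all loop orders in the field theory of depinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Doussal and Wiese computed higher correlations of an elastic manifold at depinning to one loop. They conjectured that at every order these correlations are time independent and obey simple rules involving fermion loops. We prove the conjecture and find the rules. The dynamical theory is equivalent, to all orders, to a static local field theory with totally ordered replicas. For equal-time cumulants, each diagram with $V$ vertices carries the sign $(-1)^{V-1}$ and a non-negative integer fixed by a burning test. We obtain the generating functional of all cumulants, at arbitrary momenta, in closed form to three loops. It determines the width distribution and gives the next order in $\epsilon=4-d$ of its universal kurtosis, in terms of convergent integrals. Finally, for a class of Gaussian forces with a cusp, we prove that these rules give the true weak-disorder asymptotic expansion of the pinned configuration, to all orders and uniformly in the volume.

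## I. INTRODUCTION

An elastic manifold driven slowly through a random medium advances by jumps between pinned configurations. Their statistics is described by a functional renormalization group (FRG) for the correlator $\Delta(u)$ of the pinning force [1–4]. Since $\Delta$ has a cusp at the origin, the Feynman rules need a prescription. The accepted one [3] uses that the manifold only moves forward [5], and replaces $\mathrm{sgn}(u_t-u_{t'})$ by $\mathrm{sgn}(t-t')$. Each diagram then becomes a large sum of time integrals containing sign functions.

Le Doussal and Wiese [6] applied these rules to higher correlations and to the distribution of the interface width [7]. At one loop they found that the time integrals collapse to minus a static polygon, which gave the kurtosis to order $\epsilon^2$. They left three questions open. Are all correlations time independent (the "quasi-static property")? Is there a simple rule, involving fermion signs, for any number of loops? Is there a formulation without time, in terms of effective fermions?

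Partial answers have been found since. Fedorenko, Le Doussal and Wiese [8] resummed the one-loop polygons at zero momentum. Semeikin and Wiese [9] computed the first two cumulants at zero momentum to three loops, and observed that all non-static integrals cancel to that order. Wiese and Fedorenko [10] mapped a sector of the theory for charge-density waves onto a $\phi^4$ theory with $-1$ complex components. To our knowledge the three questions have remained open for general $\Delta$, and the momentum-dependent higher cumulants are known only to one loop. The prescription itself has remained an assumption.

In this paper we answer the three questions and justify the prescription at fixed mass. The proofs borrow ideas from other fields. The equations for the internal times are those of a shortest-path game with two players [11]. Counting with a negative number of ordered labels is classical in combinatorics [12], and also underlies the Delannoy category [13]. Our burning test resembles that of Dhar [14]. Solving a triangular system of stopped martingales is the method of Picard and Lefèvre for epidemics [15]. Smallest solutions of coupled first-passage equations are studied, for Lévy fields, in [16].

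The paper is organized as follows. Section II defines the model and the diagrams. In Section III we prove the quasi-static property. Section IV contains the static theory and the sign rule. In Section V we give the three-loop generating functional and the kurtosis. In Section VI we prove that the series is asymptotic. The three-loop diagrams are enumerated in the Appendix.

## II. MODEL AND OBSERVABLES

### A. Model

On a finite set $\Lambda$ of sites we consider

$$\eta\,\partial_t u_x=-[K(u-w)]_x+F_x(u_x).\tag{1}$$

The matrix $K$ is symmetric, with $K_{xy}\le0$ for $x\ne y$ and $\sum_yK_{xy}=m^2>0$. This covers $K=m^2-\nabla^2$ and long-range elasticity. The static propagator $g=K^{-1}$ has non-negative entries and row sums $m^{-2}$. The forces are centered and Gaussian, with

$$\overline{F_x(u)F_y(u')}=\delta_{xy}\,\Delta(|u-u'|).\tag{2}$$

The function $\Delta$ is smooth on $[0,\infty)$ with bounded derivatives. We write $\Delta_k=\Delta^{(k)}(0^+)$, so the cusp is $\Delta_1<0$.

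### B. Observables

The well position $w$ is increased slowly, and $u(w)$ is the resulting pinned configuration. For $w_1>\dots>w_p$ we study the moments

$$\mathcal M=\overline{\prod_{i=1}^n\big[u_{x_i}(w_{l_i})-w_{l_i}\big]}.\tag{3}$$

The renormalized force correlator is obtained from $n=p=2$. For $p=1$ the cumulants are generated by the formal power series

$$W[J]=\ln\overline{\exp\sum_xJ_x(u_x-w)},\qquad h:=gJ.\tag{4}$$

The squared width is $\Omega=|\Lambda|^{-1}\sum_x(u_x-\bar u)^2$, where $\bar u$ is the center of mass. Its distribution follows from $W$ through

$$\overline{e^{-z\Omega}}=\big\langle e^{W[iJ]}\big\rangle_J,\tag{5}$$

where $J$ is Gaussian with covariance $2z|\Lambda|^{-1}(\delta_{xy}-|\Lambda|^{-1})$.

### C. Review of the field theory

One sets $w=vt$ and uses the action [3]

$$\mathcal S=\int_t\tilde u_t\cdot\big[\eta\partial_tu_t+K(u_t-vt)\big]-\frac12\sum_x\int_{tt'}\tilde u_{xt}\tilde u_{xt'}\,\Delta\big(\mathrm{sgn}(t-t')(u_{xt}-u_{xt'})\big).\tag{6}$$

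It is expanded around $u=vt$, and the limit $v\to0^+$ is taken order by order. The factor $i$ of (3) is observed at time $T_i=w_{l_i}/v+\theta_i$, with $\theta_i$ fixed.

A *diagram* $G$ has $V$ vertices, $E$ internal lines and $n$ external lines. Every line starts at a vertex, its tail. Every vertex $\alpha$ is the tail of exactly two lines $e_\alpha,e'_\alpha$, so that $2V=n+E$. An internal line ends at a vertex, its head, and $k_\alpha$ is the number of lines entering $\alpha$. The two lines leaving the head of $e$ are the *successors* of $e$.

External line $i$ ends at $x_i$, and $X_l$ is the set of external lines with $l_i=l$. The static integral $\mathcal I(G)$ is the product of one $g$ per line, summed over the positions of the vertices. The symmetry factor is $1/|\mathrm{Aut}\,G|$.

In the dynamical theory each line has a delay $\tau_e>0$, integrated against a response function whose time integral is $g$. A vertex carries two times, one for each outgoing line. An internal line $e$ attaches to one of the two times of its head. In other words, it chooses one successor as its *parent* $\pi(e)$. The time at the tail of a line is

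$$t_e=t_{\pi(e)}-\tau_e\quad\text{(internal)},\qquad t_e=T_i-\tau_e\quad\text{(external)}.\tag{7}$$

By causality only maps $\pi$ without cycles contribute. Line $e$ gives a factor $+1$ if its parent is the successor with the larger time, and $-1$ otherwise. Vertex $\alpha$ gives $\Delta^{(k_\alpha)}(v|t_{e_\alpha}-t_{e'_\alpha}|)$.

## III. THE QUASI-STATIC PROPERTY

### A. Preliminaries

Choose a set $\sigma$ of internal lines. We call them AND lines, and the other internal lines OR lines. An OR line is *enabled* by a set $A$ of lines if at least one of its successors is in $A$. An AND line is enabled if both are. The closure $\mathrm{cl}(A)$ is obtained by adding enabled lines until none is left. Set

$$C_l=\mathrm{cl}(X_1\cup\dots\cup X_l).\tag{8}$$

We call $\sigma$ *admissible* if $C_p$ contains all lines. The level $\ell(e)$ is then the smallest $l$ with $e\in C_l$. Define

$$\mathcal W(G)=\sum_{\sigma\ \mathrm{admissible}}(-1)^{|\sigma|}\prod_\alpha\Delta^{(k_\alpha)}\big(|w_{\ell(e_\alpha)}-w_{\ell(e'_\alpha)}|\big).\tag{9}$$

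### B. Theorem and proof

**Theorem 1 (quasi-static property):** For almost every choice of the delays, the sum over parent maps of the line and vertex factors of $G$ tends to $\mathcal W(G)$ as $v\to0^+$. Hence, to all orders,

$$\mathcal M=\sum_G\frac{\mathcal W(G)\,\mathcal I(G)}{|\mathrm{Aut}\,G|}.\tag{10}$$

The result depends neither on the times $\theta_i$ nor on the time dependence of the response functions.

**Proof:** Fix an acyclic $\pi$. Of the two lines leaving a vertex, one is not an ancestor of the other. Its delay enters its own time but not the time of the other line. The two times are therefore different for almost all delays.

Associate to $\pi$ the set $\sigma$ of lines whose parent is the successor with the smaller time. The sign of $\pi$ is $(-1)^{|\sigma|}$. If $e',e''$ are the successors of $e$, the times obey

$$t_e+\tau_e=\begin{cases}\max(t_{e'},t_{e''}),&e\notin\sigma,\\ \min(t_{e'},t_{e''}),&e\in\sigma.\end{cases}\tag{11}$$

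Conversely, a solution of (11) determines $\pi$. This map is acyclic, since time increases strictly from a line to its parent. We show that (11) has exactly one solution if $\sigma$ is admissible, and none otherwise.

If a solution exists, list the lines by decreasing time. Each internal line is enabled by those listed before it, so $\sigma$ is admissible.

If $\sigma$ is admissible, let time run backwards. Add each external line at its prescribed time, and each internal line a delay $\tau_e$ after it becomes enabled. Every line is eventually added, and the times solve (11).

Suppose $t$ and $t'$ are two different solutions. Among the lines where they differ, take the one with the largest $\max(t_e,t'_e)$, and say $t_e>t'_e$. Any successor of $e$ with time at least $t_e+\tau_e$ in $t$ has the same time in $t'$. Then (11) gives $t'_e\ge t_e$, a contradiction.

It remains to identify the vertex factors. At fixed delays, $t_e=w_l/v+O(1)$ if the chain of parents of $e$ ends in $X_l$. For small $v$, the lines whose chain ends in $X_1\cup\dots\cup X_l$ are those added before the first line of $X_{l+1}$. They form the set $C_l$. Thus $vt_e\to w_{\ell(e)}$, which gives (9). By dominated convergence each delay can now be integrated separately, and yields $g$. ∎

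**Remark:** The proof also applies with zero external delays and distinct $\theta_i$. This gives the time independence of the amputated functions, the second form of the conjecture in [6]. For $p=2$, the theorem extends the cancellations observed in [9] to all orders.

## IV. STATIC THEORY AND EFFECTIVE FERMIONS

### A. Ordered replicas

Take a totally ordered set of replicas, divided into $p$ consecutive blocks of sizes $\nu_1,\dots,\nu_p$. For $a$ in block $l$, put $w^a=w_l$. Consider the static action

$$\mathcal S_{\rm ord}=\sum_a\tilde u_a\cdot Ku_a-\sum_x\Big[\frac{\Delta_0}2\sum_a\tilde u_a^2+\sum_{a<b}\tilde u_a\tilde u_b\,\Delta(w^a-w^b+u_a-u_b)\Big].\tag{12}$$

Here $\Delta$ stands for its Taylor series on the right of $w^a-w^b\ge0$. There is no absolute value in (12), so Wick's theorem applies without any prescription.

**Theorem 2 (ordered replicas):** In (3), replace $u(w_l)-w_l$ by the field of the first replica of block $l$, and average with $e^{-\mathcal S_{\rm ord}}$. Each order is a polynomial in $\nu_1,\dots,\nu_p$. Its value at $\nu_1=\dots=\nu_p=0$ is the corresponding order of (10).

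**Proof:** The diagrams and symmetry factors are those of Section II C, with a replica index $a_e$ on each line. An internal line contributes

$$\delta_{a_e,\min(a_{e'},a_{e''})}-\delta_{a_e,\max(a_{e'},a_{e''})}.\tag{13}$$

Expand the product of these factors, and let $\sigma$ be the set of lines which take the second term. The sign is $(-1)^{|\sigma|}$.

Call a set $A$ *$l$-stable* if its external lines are exactly $X_1\cup\dots\cup X_l$, and an internal line is in $A$ if and only if it is enabled by $A$. An allowed labeling is the same as an increasing sequence of sets $\{e:a_e\le r\}$. These sets are $l$-stable for $r$ in block $l$, and the last one contains all lines.

Let $A^l$ be the set reached at the end of block $l$, with $A^0=\emptyset$. The vertex factors depend only on $A^1,\dots,A^p$. The smallest $l$-stable set containing $A^{l-1}$ is $\mathrm{cl}(A^{l-1}\cup X_l)$. Let $c_k$ be the number of strictly increasing chains of $l$-stable sets which lead from this set to $A^l$ in $k$ steps. The number of ways to fill block $l$ is then

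$$\sum_kc_k\binom{\nu_l}{k}.\tag{14}$$

At $\nu_l=0$ this equals $c_0$, which is 1 if $A^l=\mathrm{cl}(A^{l-1}\cup X_l)$ and 0 otherwise. Thus $A^l=C_l$ for all $l$, and $\sigma$ must be admissible. This is (9). Vacuum diagrams have no admissible $\sigma$ and drop out. ∎

### B. Reduction to $-1$ fields

From here until Section VI we take $p=1$. Label the replicas $0,\dots,N$, so that the limit is $N\to-1$. Define

$$\phi_j=u_{j-1}-u_j\quad(1\le j\le N),\qquad\tilde\phi_j=-\sum_{a\ge j}\tilde u_a\quad(0\le j\le N).\tag{15}$$

The kinetic term becomes $-\tilde\phi_0\cdot Ku_0+\sum_{j\ge1}\tilde\phi_j\cdot K\phi_j$. The interaction does not contain $u_0$. Integrating over $u_0$ in presence of the source $J\cdot u_0$ therefore sets $\sum_a\tilde u_a=h$.

The terms proportional to $\Delta_0$ combine into $\frac12\Delta_0h^2$. In the other terms, $u_a-u_b=\phi_{a+1}+\dots+\phi_b$. A monomial $\phi_{j_1}\cdots\phi_{j_k}$ occurs exactly when $a<j_{\min}$ and $b\ge j_{\max}$, where $j_{\min}$ and $j_{\max}$ are its extreme indices. The sum over $a$ gives $h+\tilde\phi_{j_{\min}}$, and the sum over $b$ gives $-\tilde\phi_{j_{\max}}$. We obtain

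$$e^{W[J]}=e^{\frac12\Delta_0\sum_xh_x^2}\int\mathcal D\tilde\phi\,\mathcal D\phi\;e^{-\mathcal S_N}\Big|_{N=-1},\tag{16}$$

$$\mathcal S_N=\sum_{j=1}^N\tilde\phi_j\cdot K\phi_j+\sum_x\sum_{k\ge1}\frac{\Delta_k}{k!}\sum_{j_1,\dots,j_k=1}^N\phi_{j_1}\cdots\phi_{j_k}\,\tilde\phi_{j_{\max}}\big(h+\tilde\phi_{j_{\min}}\big).\tag{17}$$

The measure is normalized to one for the free theory.

These $-1$ fields are the effective fermions sought in [6]. The quadratic part of (17) gives $\det(1+\Delta_1gh)^{-N}$, which at $N=-1$ is the determinant of one complex fermion. The term with $k=2$ contains $\frac12\Delta_2(\sum_j\tilde\phi_j\phi_j)^2$, the interaction found for charge-density waves in [10]. The remaining terms use the order of the indices. The variables $\phi_j$ are a static analogue of the velocity field of [17].

### C. The sign rule

Consider a connected diagram in which every vertex has at least one incoming line. Its external lines are now unlabeled and carry the factor $h$, and we write $\mathcal I_h(G)$ for its static integral. Its number of loops is $\mathsf L=E-V+1$.

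A *coloring* makes one outgoing line of each vertex red and the other blue, with all external lines blue. Fire spreads on the internal lines according to two rules:

- A red line catches fire when at least one line entering its tail burns.
- A blue line catches fire when all lines entering its tail burn.

Following red lines from any vertex leads into a red cycle. A coloring *passes the burning test* if each red cycle, when set on fire alone, burns all internal lines. Let $\mathcal N(G)$ be the number of colorings which pass. There are $E-V$ vertices with two internal outgoing lines, so $0\le\mathcal N(G)\le2^{\mathsf L-1}$.

**Theorem 3 (single fermion sign):** To all orders,

$$W[J]=\frac{\Delta_0}2\sum_xh_x^2+\sum_{G\ \mathrm{connected}}(-1)^{V-1}\frac{\mathcal N(G)}{|\mathrm{Aut}\,G|}\,\mathcal I_h(G)\prod_\alpha\Delta_{k_\alpha}.\tag{18}$$

**Proof:** The diagrams of (17) are colored diagrams, with $\tilde\phi_{j_{\max}}$ red and $h+\tilde\phi_{j_{\min}}$ blue. Each vertex gives $-\Delta_{k_\alpha}$. A red line carries the largest of the indices entering its tail, and an internal blue line carries the smallest. We must show that at $N=-1$ the number of labelings is $-1$ if the coloring passes, and 0 otherwise.

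Call a set $U$ of internal lines *fixed* if it has two properties. A red line is in $U$ if and only if some line entering its tail is in $U$. An internal blue line is in $U$ if and only if all lines entering its tail are in $U$. Fixed sets are the fixed points of a monotone map, so they form a lattice. Its extreme elements are $\emptyset$ and the set $\mathcal E$ of all internal lines.

A labeling is allowed exactly when all sets $\{e:j_e\ge r\}$ are fixed. The number of labelings is thus $\sum_kc_k\binom Nk$, where $c_k$ now counts strict chains of $k$ steps from $\emptyset$ to $\mathcal E$. At $N=-1$ this is $\mu=\sum_k(-1)^kc_k$.

We use two standard facts ([12], Proposition 3.8.5 and Corollary 3.9.5). This alternating sum is the Möbius function $\mu(\emptyset,\mathcal E)$. In a finite lattice it vanishes unless the top element is the join of the atoms, that is, of the minimal non-zero elements.

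The lines burnt by a red cycle form a fixed set. Conversely, if a fixed set contains a line, it contains the red line leaving its head. A non-empty fixed set therefore contains a red cycle and all that this cycle burns. So the coloring passes exactly when $\emptyset$ and $\mathcal E$ are the only fixed sets. In that case $\mu=-1$.

Suppose now that the coloring fails, so that all atoms are proper subsets of $\mathcal E$. No vertex receives lines from two different atoms. Otherwise both would contain its red outgoing line, hence a common red cycle, and by minimality both would equal the set burnt by that cycle. It follows that the union of the atoms satisfies both defining properties. It is therefore their join.

If this union were $\mathcal E$, all internal lines touching a given vertex would lie in one atom. Since $G$ is connected, that atom would be $\mathcal E$, a contradiction. Hence $\mu=0$. ∎

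**Corollary:**

(i) Only strongly connected diagrams contribute, and the blue lines form a forest rooted at the external lines.

(ii) Beyond the Gaussian term, no cumulant depends on $\Delta_0$.

(iii) If $(-1)^k\Delta_k\ge0$ for all $k$, as for $\Delta\propto e^{-u}$, then every non-zero $\mathsf L$-loop diagram of every cumulant has the sign $(-1)^{\mathsf L}$.

**Proof:** Every internal line leads to a red cycle, and fire from that cycle must reach every internal line. A blue cycle can never catch fire. This gives (i). Statement (ii) is read off from (18). For (iii), $g\ge0$, and the product of the $\Delta_{k_\alpha}$ has the sign $(-1)^E$. ∎

For a polygon $\mathcal N=1$, and (18) is the "missing acausal loop" rule of [6].

## V. FINAL RESULT TO THREE LOOPS AND UNIVERSAL RATIO

### A. Generating functional

The vertex $\Delta_1h\tilde\phi\phi$ is quadratic and can be absorbed into the propagator,

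$$\mathcal G=(K+\Delta_1h)^{-1},\tag{19}$$

where $h$ acts as a diagonal matrix. Finitely many diagrams then remain at each loop order. They are listed in the Appendix, and give

$$\begin{aligned}W[J]={}&\frac{\Delta_0}2\sum_xh_x^2+\mathrm{Tr}\ln(1+\Delta_1gh)-\Delta_1\Delta_2\sum_{xy}h_x\mathcal G_{xy}^3\\&+\sum_{xyz}h_x\Big[2\Delta_1^2\Delta_3\,\mathcal G_{xy}^2\mathcal G_{xz}^2\mathcal G_{yz}+3\Delta_1\Delta_2^2\,\mathcal G_{xy}^2\mathcal G_{yz}^2\mathcal G_{zx}\Big]\\&-\Delta_1^2\Delta_2^2\sum_{xyzt}h_xh_y\Big[\tfrac52\,\mathcal G_{xz}^2\mathcal G_{zy}\mathcal G_{yt}^2\mathcal G_{tx}+2\,\mathcal G_{xz}^2\mathcal G_{zt}\mathcal G_{ty}^2\mathcal G_{yx}\\&\hspace{9em}+4\,\mathcal G_{xy}\mathcal G_{xz}\mathcal G_{xt}\mathcal G_{yz}\mathcal G_{yt}\mathcal G_{zt}\Big]+(\text{4 loops}).\end{aligned}\tag{20}$$

The trace is the one-loop result of [6,8]. The next term is the complete two-loop correction to all cumulants, and the remaining terms are the complete three-loop correction. Inserted into (5), they give every cumulant of the width to that order.

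**Check 1:** For uniform $h$, the linear term has the coefficients $\Delta_1$, $-\Delta_1\Delta_2$ and $3\Delta_1\Delta_2^2+2\Delta_1^2\Delta_3$. These are Eqs. (73), (85) and (88) of [9] for the critical force. In the second cumulant, the tetrahedron and the two ladders give $-8\Delta_1^2\Delta_2^2$ and $-9\Delta_1^2\Delta_2^2$. This agrees with diagrams (i) and (m) of [9] at $w\to0^+$.

**Check 2:** Take one site, with $K=1$, $w=0$ and $\Delta(u)=\lambda e^{-u}$. Then $e^rF(r)$ and $e^{2r}[F(r)^2-\lambda]$ are martingales. Stopping them at the pinned position, where $F(u)=u$, gives

$$W'(1)=0,\qquad W''(2)+W'(2)^2=\lambda.\tag{21}$$

From (20) we find $W'(h)=(h-1)[\lambda-\lambda^2-(h-5)\lambda^3]+O(\lambda^4)$, and

$$W''(2)=\lambda-\lambda^2+2\lambda^3-7\lambda^4+\dots,\qquad W'(2)^2=\lambda^2-2\lambda^3+7\lambda^4+\dots\tag{22}$$

Four-loop terms do not contribute at the orders shown, and both identities hold.

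### B. The kurtosis at next order in $\epsilon=4-d$

The deviation of the width distribution from its Gaussian approximation is measured by [6]

$$R=\frac{\int_{xy}\overline{u_x^2u_y^2}^{\,c}}{2\int_{xy}\big(\overline{u_xu_y}^{\,c}\big)^2},\tag{23}$$

with cumulants taken with respect to $u$. In this subsection we work in the continuum, with $g(q)=1/(q^2+m^2)$. As usual, we assume that the renormalized disorder has reached the FRG fixed point.

Let $I(q)=\int_kg(k)g(k+q)$, $I_1=I(0)$, and $g_j=(gh)^jg$. The one-loop renormalized correlator is $\Delta^R=\Delta-\frac12I_1[(\Delta-\Delta_0)^2]''$ [3]. This implies $\Delta_1=\Delta_1^R(1+3\Delta_2^RI_1)$. The part of (20) quartic in $h$ becomes, to two loops,

$$W_4=-(\Delta_1^R)^4\Big[\tfrac14\mathrm{Tr}(gh)^4-\Delta_2^R\,Q[h]\Big],\tag{24}$$

$$Q[h]=\int_{xy}h_x\Big[3\big(g_0^2-I_1\delta^d(x-y)\big)g_3+6\,g_0g_1g_2+g_1^3\Big],\tag{25}$$

where all kernels are evaluated at $(x,y)$. The only divergent subdiagram in $d=4$ is the bubble $g_0^2$, and it appears subtracted.

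The numerator of (23) is the square of the Laplacian in $J$, applied to $W_4$. It equals $8\langle W_4\rangle$, where $h$ is now a Gaussian field with covariance $g(q)^2$. The two-point function is $g(q)^2\{\Delta_0^R-(\Delta_1^R)^2[I(q)-I_1]\}$. Define

$$\mathcal A=\frac{\langle\mathrm{Tr}(gh)^4\rangle}{L^d},\quad\mathcal B=\frac{\langle Q\rangle}{L^d},\quad\mathcal C=\int_qg^4,\quad\mathcal C'=\int_qg^4\,[I(q)-I_1],\tag{26}$$

where $L^d$ is the volume. With $\rho=(\Delta_1^R)^2/\Delta_0^R$, we have to this order

$$R=-\rho^2\,\frac{\mathcal A-4\Delta_2^R\mathcal B}{\mathcal C-2\rho\,\mathcal C'}.\tag{27}$$

Put $\kappa=\epsilon I_1$. The two-loop fixed-point equation (Eq. (5) of [6]), expanded at $u=0^+$, gives

$$\kappa\Delta_2^R=\tfrac29\epsilon+O(\epsilon^2),\qquad\kappa\rho=(\epsilon-2\zeta)(1+3\kappa\Delta_2^R)+O(\epsilon^3).\tag{28}$$

The roughness exponent is $\zeta=\epsilon/3+\zeta_2\epsilon^2+\dots$, with $\zeta_2=0.04777$ [3]. The result is

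$$R=-\frac{\epsilon^2}9\,\frac{\mathcal A}{\kappa^2\mathcal C}\left[1+\epsilon\left(\frac43-12\zeta_2-\frac{8\mathcal B}{9\kappa\mathcal A}+\frac{2\mathcal C'}{3\kappa\mathcal C}\right)\right]+O(\epsilon^4).\tag{29}$$

The prefactor is the one-loop expression of [6], and must be kept to first order in $\epsilon$. The correction in brackets is new. All the integrals converge in $d=4$; we have not evaluated them numerically.

In a periodic box at fixed $mL$ the integrals become sums, and $I_1$ keeps its infinite-volume value. The mode $q=0$ is then omitted from $h$, $\mathcal C$ and $\mathcal C'$.

## VI. VALIDITY OF THE NON-ANALYTIC PERTURBATION THEORY

So far we have taken the prescription (6) as given. We now derive (10) from the model, without using any dynamics.

### A. Statement

Let the $B_x$ be independent two-sided Brownian motions, and $\gamma$ a Schwartz function on $\mathbb R$. Take

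$$F_x=\sqrt\lambda\,f_x,\qquad f_x(r)=\int_{-\infty}^r\gamma(r-r')\,dB_x(r').\tag{30}$$

Then $\Delta(z)=\lambda\int_0^\infty\gamma(z+r)\gamma(r)\,dr$, and the cusp is $\Delta_1=-\lambda\gamma(0)^2/2$. This class includes the Ornstein–Uhlenbeck force.

A configuration $b$ is *blocking* if $[K(b-w)]_x\ge F_x(b_x)$ at every site. We define $u(w)$ as the smallest blocking configuration. This is the standard Middleton state, at which a manifold arriving from far behind comes to rest [5,18].

**Theorem 4 (asymptotic series):** Fix $m$, $\gamma$, $n$ and $V_0$. There is a constant $C$ such that, for $\sqrt\lambda\le m^2/2$,

$$\Big|\mathcal M-\sum_{G:\,V\le V_0}\frac{\mathcal W(G)\,\mathcal I(G)}{|\mathrm{Aut}\,G|}\Big|\le C\lambda^{V_0+1}.\tag{31}$$

The constant does not depend on $\Lambda$, $K$, the sites $x_i$ or the positions $w_l$.

### B. Proof

**Step 1: bounds.** For $s\in\mathbb R$ and $r\le\infty$, define

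$$Y_x(s|r)=\int_{-\infty}^r\gamma(s-r')\,dB_x(r'),\tag{32}$$

so that $f_x(r)=Y_x(r|r)$. The variable

$$\beta_x(s_0)=\sup_r\frac{|B_x(r)-B_x(s_0)|}{(1+|r-s_0|)^{2/3}}$$

has all moments, and its law is independent of $x$ and $s_0$. Integrating (32) by parts against $B_x-B_x(s_0)$ gives, uniformly in $r$,

$$|\partial_s^kY_x(s|r)|\le C_k\,\beta_x(s_0)\,(1+|s-s_0|)^{2/3}.\tag{33}$$

In particular $|f_x(r)|\le\xi_x+|r-w|$, where $\xi_x=C[1+\beta_x(w)^3]$.

Large constant configurations are therefore blocking. At a site where a blocking $b$ is minimal, $m^2(b_x-w)\ge F_x(b_x)$, so blocking configurations are bounded below. They form a closed set. Since $K_{xy}\le0$ for $x\ne y$, this set is stable under the pointwise minimum. Thus $u(w)$ exists, and it is non-decreasing in $w$.

It satisfies $K(u-w)=F(u)$, because a site with strict inequality could be lowered. With $u^l=u(w_l)$ and $\delta^l=u^l-w_l$, this reads

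$$\delta^l_x=\sqrt\lambda\sum_yg_{xy}f_y(u^l_y).\tag{34}$$

Hence $|\delta^l_x|\le\sqrt\lambda\sum_yg_{xy}(\xi_y+|\delta^l_y|)$. Since $\sqrt\lambda\le m^2/2$, we get $\|\delta_x^l\|_q\le2\sqrt\lambda\,m^{-2}\|\xi\|_q$ for every $L^q$ norm.

**Step 2: martingales.** For $r\in\mathbb R^\Lambda$, let $\mathcal F_r$ be generated by the increments of each $B_x$ up to $r_x$. A *word* is an ordered list of insertions $(y_i,s_i)$, each a site and a real number. Define

$$\Psi(s|r)=\sum_{\text{partial pairings}}\ \prod_{\text{pairs }i<j}\delta_{y_iy_j}D(s_i,s_j|r_{y_i})\prod_{i\text{ unpaired}}Y_{y_i}(s_i|r_{y_i}),\tag{35}$$

$$D(s,s'|r)=\int_r^{s'}\gamma(s-r')\gamma(s'-r')\,dr'.\tag{36}$$

This is a smooth function of all $s_i$, whatever their order on the real line. It has three properties.

(a) $\Psi(s|r)=\mathbb E[\Psi(s|\infty)\,|\,\mathcal F_r]$. Indeed, $Y(s|\infty)-Y(s|r)$ is Gaussian and independent of $\mathcal F_r$, with covariance $D(s,s'|r)-D(s,s'|\infty)$. The claim is Wick's theorem.

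(b) $\mathbb E\,\Psi(s|r)$ is the sum over complete pairings of $\prod_{i<j}\delta_{y_iy_j}\Delta(s_i-s_j)/\lambda$. Here $\Delta(z)$ is continued smoothly to $z<0$ by the integral below (30).

(c) Appending an insertion $(y,r_y)$ at the end of the word multiplies $\Psi(s|r)$ by $f_y(r_y)$, because $D(s,r_y|r_y)=0$.

All derivatives of $D$ in $s$ and $s'$ are bounded. By (33), property (a) also holds for the $s$-derivatives of $\Psi$, and these are dominated uniformly in $r$.

**Step 3: stopping.** The event $\{u^l\le r\}$ says that some $b\le r$ is blocking, so it belongs to $\mathcal F_r$. Let $H$ be a square-integrable function of $u^l,\dots,u^p$. All these configurations are at most $u^l$, so $H\,\mathbf 1\{u^l\le r\}$ is $\mathcal F_r$-measurable.

Round $u^l$ up to a grid. The event that the rounded value equals $r$ lies in $\mathcal F_r$. Apply (a) on each such event, sum over $r$, and let the mesh tend to zero. Dominated convergence gives

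$$\mathbb E\big[H\,\partial^\mathbf{k}\Psi(s|u^l)\big]=\mathbb E\big[H\,\partial^\mathbf{k}\Psi(s|\infty)\big]\tag{37}$$

for every multi-index $\mathbf k$ of $s$-derivatives.

**Step 4: expansion.** A *symbol* $\varphi$ is a word together with a multi-index $\mathbf k$, each $s_i$ being evaluated at one of the well positions. We give it two values,

$$[\varphi]_l=\partial^\mathbf{k}\Psi(s|u^l),\qquad\{\varphi\}_l=\partial^\mathbf{k}\Psi(s+\delta^l|u^l),\tag{38}$$

where $s+\delta^l$ has components $s_i+\delta^l_{y_i}$. Both extend linearly to sums of symbols.

Let $\mathsf a_l(x)$ be the operator which appends $(y,w_l)$ and sums over $y$ with weight $\sqrt\lambda\,g_{xy}$. By (c) and (34), it multiplies $\{\varphi\}_l$ by $\delta^l_x$. Taylor expanding around $s+\delta^l$ therefore gives $[\varphi]_l\simeq\{\mathsf T_l\varphi\}_l$, with

$$\mathsf T_l=\sum_{j\ge0}\frac{(-1)^j}{j!}\sum_{i_1,\dots,i_j}\mathsf a_l(y_{i_1})\cdots\mathsf a_l(y_{i_j})\,\partial_{s_{i_1}}\cdots\partial_{s_{i_j}}.\tag{39}$$

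The indices $i_1,\dots,i_j$ run over the insertions already present. The sign $\simeq$ means that keeping the terms of order less than $\lambda^{j/2}$ leaves an error $O(\lambda^{j/2})$ in every $L^q$. This follows from Step 1 and Hölder's inequality. The error is uniform in the sense of the theorem, since each new site is summed against a row of $g$.

As $\mathsf T_l=1+O(\sqrt\lambda)$, a finite iteration gives $\{\varphi\}_l\simeq[\mathsf T_l^{-1}\varphi]_l$ in the same sense. With $\mathsf P_l=\prod_{i\in X_l}\mathsf a_l(x_i)$, we obtain

$$[\varphi]_l\prod_{i\in X_l}\delta^l_{x_i}\simeq[\mathsf T_l^{-1}\mathsf P_l\mathsf T_l\,\varphi]_l.\tag{40}$$

The remaining factors of (3) depend only on $u^{l+1},\dots,u^p$. Using (37) for $l$ and for $l+1$, we may replace $[\,\cdot\,]_l$ by $[\,\cdot\,]_{l+1}$ under the average. Starting from the empty word, we arrive at

$$\mathcal M\simeq\Big\langle(\mathsf T_p^{-1}\mathsf P_p\mathsf T_p)\cdots(\mathsf T_1^{-1}\mathsf P_1\mathsf T_1)\,\emptyset\Big\rangle,\tag{41}$$

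where the bracket is the Wick sum (b). Only even numbers of insertions contribute, so only integer powers of $\lambda$ occur.

**Step 5: identification of the diagrams.** Write $\mathsf T_l^{-1}=\sum_{j_l}(1-\mathsf T_l)^{j_l}$. Each insertion is the tail of a line, and the Wick pairing joins the tails into vertices. The head of an internal line is the vertex of the insertion which it differentiates.

The lines are created in layers. Block $l$ starts with a layer made of $X_l$ and the lines created by $\mathsf T_l$, if any. It continues with $j_l$ non-empty layers created by $\mathsf T_l^{-1}$.

Label the internal lines and sum over their distributions among the layers. The factorials in (39) then combine into $1/E!$, and each $G$ has $E!/|\mathrm{Aut}\,G|$ labelings. The coefficient of $\mathcal I(G)/|\mathrm{Aut}\,G|$ is thus a sum over layerings, with sign $(-1)^{E+\sum_lj_l}$.

A line differentiates only insertions in preceding layers. If exactly one of its successors lies there, it acts on the first argument of $\Delta(s_i-s_j)$ and gives $+1$. If both lie there, the two derivatives cancel. Its factor is therefore

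$$\mathbf 1\{\text{at least one successor precedes}\}-\mathbf 1\{\text{both precede}\}.\tag{42}$$

Expanding these factors produces $\sum_\sigma(-1)^{|\sigma|}$, with the constraint that every internal line is enabled by the preceding layers.

Fix $\sigma$, and fix the sets $A^l$ of lines created up to the end of block $l$. These sets determine the vertex factors. For $A\subseteq A^l$, let $\mathrm{En}(A)$ be the set of lines of $A^l\setminus A$ enabled by $A$. Let $S(A)$ be the signed sum over sequences of non-empty layers leading from $A$ to $A^l$. Then $S(A^l)=1$, and otherwise

$$S(A)=-\sum_{\emptyset\ne Z\subseteq\mathrm{En}(A)}(-1)^{|Z|}S(A\cup Z).\tag{43}$$

We claim that $S(A)=1$ if $A^l$ can be reached from $A$ by adding enabled lines, and $S(A)=0$ otherwise. Adding $Z\subseteq\mathrm{En}(A)$ does not change whether $A^l$ can be reached. Moreover, $-\sum_{Z\ne\emptyset}(-1)^{|Z|}=1$ when $\mathrm{En}(A)$ is non-empty. The claim follows by induction on $|A^l\setminus A|$.

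Including its first layer, block $l$ contributes

$$\sum_{Z\subseteq\mathrm{En}(A^{l-1})}(-1)^{|Z|}S(A^{l-1}\cup X_l\cup Z).\tag{44}$$

The value of $S$ here does not depend on $Z$. So (44) equals 1 if $\mathrm{En}(A^{l-1})$ is empty and $A^l$ can be reached from $A^{l-1}\cup X_l$. It vanishes otherwise.

Suppose all blocks contribute. A line outside $A^l$ but enabled by $A^l$ would belong to some block $l'>l$. It would then be enabled by $A^{l'-1}$, which is excluded. Each $A^l$ is therefore closed and reachable, so $A^l=C_l$ and $\sigma$ is admissible. Conversely, this choice contributes 1. The coefficient is exactly (9), which proves (31). ∎

## VII. CONCLUSION

We have shown that the field theory of depinning is static to all orders, and that the ordering of time survives only as an ordering of replicas. For equal-time cumulants all cancellations can be carried out explicitly. What remains is one fermion sign and a count of colorings. The higher correlations and the width distribution, known before to one loop, follow to three loops from the single formula (20), and to any order from (18). The same series is the true asymptotic expansion of the Middleton state.

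Theorem 4 concerns weak disorder which already has a cusp, at fixed mass. It does not control the limit $m\to0$, nor the generation of a cusp from smooth disorder. The universal ratio (29) therefore still rests on the usual assumption of an FRG fixed point. Evaluating its integrals in a periodic box would allow a comparison with simulations of the type reported in [7].

## APPENDIX: DIAGRAMS UP TO THREE LOOPS

After the resummation (19), an $\mathsf L$-loop diagram with $\mathsf L\ge2$ has $\mathsf L-1$ vertices with two internal outgoing lines. It also satisfies $\sum_\alpha(k_\alpha-1)=\mathsf L-1$. The absorbed vertices do not affect the index sums. The remaining diagram must thus pass the burning test itself. By the Corollary it is strongly connected and has an external line.

Up to three loops this leaves four types of vertices:

| type | incoming lines | outgoing lines | factor |
|---|---|---|---|
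| $a$ | 1 | two internal | $\Delta_1$ |
| $b$ | 2 | one internal, one external | $\Delta_2h$ |
| $c$ | 2 | two internal | $\Delta_2$ |
| $d$ | 3 | one internal, one external | $\Delta_3h$ |

The possible vertex sets are $\{a,b\}$ at two loops, and $\{a,a,d\}$, $\{a,b,c\}$, $\{a,a,b,b\}$ at three loops.

No line returns to its own tail. At a vertex $a$, $b$ or $d$ this would violate strong connectivity. At $c$, such a line never burns if it is blue, and cannot ignite the other outgoing line if it is red.

The two lines leaving a vertex $a$ always catch fire together. Without a vertex $c$, every coloring of a strongly connected diagram therefore passes, and $\mathcal N=2^{\mathsf L-1}$.

The complete list follows, with $\rightrightarrows$ denoting a double line. The coefficient is $(-1)^{V-1}\mathcal N/|\mathrm{Aut}|$.

| no. | lines | $\mathcal N$ | $\lvert\mathrm{Aut}\rvert$ | coefficient |
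|---|---|---|---|---|
| 1 | $b\to a\rightrightarrows b$ | 2 | 2 | $-1$ |
| 2 | $d\to a_1\to a_2\rightrightarrows d$, $a_1\to d$ | 4 | 2 | $2$ |
| 3 | $b\to a\rightrightarrows c\rightrightarrows b$ | 4 | 4 | $1$ |
| 4 | $b\to c$, $a\to b,c$, $c\to a,b$ | 2 | 1 | $2$ |
| 5 | $b_1\to a_1\rightrightarrows b_2\to a_2\rightrightarrows b_1$ | 4 | 8 | $-\frac12$ |
| 6 | $b_1\to a_1\to b_1,b_2$, $b_2\to a_2\to b_1,b_2$ | 4 | 2 | $-2$ |
| 7 | $b_1\to a_1\to a_2\rightrightarrows b_2\to b_1$, $a_1\to b_1$ | 4 | 2 | $-2$ |
| 8 | $b_2\to b_1\to a_1\to a_2\to b_1,b_2$, $a_1\to b_2$ | 4 | 1 | $-4$ |

Diagrams 1 and 2 are forced by the degrees. For $\{a,b,c\}$, the line leaving $b$ enters $a$ (diagram 3) or $c$ (diagram 4), and the rest is forced. For $\{a,a,b,b\}$, either both $a$ vertices are fed by $b$ vertices (diagrams 5 and 6), or one is fed by the other (diagrams 7 and 8).

In diagram 3, both lines entering $c$ burn together, so all four colorings pass. In diagram 4, the two colorings with $c\to a$ red pass. If $c\to b$ is red, the red cycle $b\to c\to b$ does not ignite $c\to a$, and the coloring fails.

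Since $\mathcal G$ is symmetric, diagrams 3 and 4 have the same integral, as do 5 and 6. Adding the coefficients gives (20).
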